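\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}[prop]{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Qb}{\mathbb Q}
\newcommand{\dom}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\fil}{\mathcal F}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title{Critical growth and Osgood criteria for the null-controllability of stochastic semilinear heat equations with one control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the heat equation with a globally Lipschitz nonlinearity $f$, a linear noise $ay\dd W$, and a single adapted control localized in the drift. Without the noise, or without the nonlinearity, this equation is null-controllable in any time. We prove that with both it is not, in general, and that the critical growth of $f$ is a power strictly between $0$ and $1$. For $f(y)=(1+y^2)^{p/2}-1$, every datum can be steered to zero almost surely in any time if $p$ is small, whereas null and approximate controllability fail in every time if $p<1$ is close to $1$. We also obtain sharp Osgood-type criteria for null-controllability with high probability, both for small data and uniformly in the data. When the criterion fails at the origin, every control reaches zero with probability zero. The results hold in all dimensions. The negative ones come from a sliding barrier and an anti-concentration estimate. Almost sure controllability comes from a feedback that moves the nonlinear term towards the control region through thin layers.
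\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{Main results}

Fix $n\ge1$, a bounded connected open set $\dom\subset\R^n$ with smooth boundary $\Gamma$, and a nonempty open set $\dom_0\subset\dom$ such that $\U:=\dom\setminus\overline{\dom_0}$ is nonempty. Let $W$ be a real Brownian motion for a filtration $(\fil_t)$ that satisfies the usual conditions. The filtration may be larger than the one generated by $W$. This paper is about the system
\begin{equation}\label{eq:main}
\begin{cases}
\mathrm dy=(\Delta y+f(y)+\chi_{\dom_0}h)\dd t+ay\dd W(t)&\text{in }(0,T)\times\dom,\\
y=0&\text{on }(0,T)\times\Gamma,\\
y(0,\cdot)=y_0&\text{in }\dom,
\end{cases}
\end{equation}
with a deterministic datum $y_0\in L^2(\dom)$, under the following hypothesis.

\begin{ass}\label{ass}
The constant $a$ is nonzero. The function $f$ is $L$-Lipschitz on $\R$ and $C^1$ on $\R\setminus\{0\}$, and $f(0)=0$.
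\end{ass}

A \emph{control} is a progressively measurable process $h$ with $\int_0^T\norm{h(t)}_{L^2(\dom_0)}^2\dd t<\infty$ almost surely. No moment condition is imposed. Put $E(t)=\exp(aW(t)-a^2t/2)$. By It\^o's formula, the solution of \eqref{eq:main} is $y=Ez$, where $z$ is the adapted process with paths in $C([0,T];L^2(\dom))\cap L^2(0,T;H^1_0(\dom))$ that solves
\begin{equation}\label{eq:z}
\partial_tz=\Delta z+E^{-1}f(Ez)+\chi_{\dom_0}E^{-1}h,\qquad z(0)=y_0 .
\end{equation}
The dependence of the nonlinear term on the noise is measured by the \emph{defect of homogeneity}
\[
k(s):=sf'(s)-f(s),\qquad k(0):=0,
\]
through the identity
\begin{equation}\label{eq:defect}
\partial_w\big[e^{-w}f(e^ws)\big]=e^{-w}k(e^ws).
\end{equation}
Note that $k\ge0$ when $f$ is convex. We call \emph{gauge} a concave nondecreasing function $\Theta:[0,\infty)\to[1,\infty)$, and we set
\[
m_\Theta(s):=|s|\exp\big(-\Theta(|\log|s||)\big).
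\]
We say that $\Theta$ is an \emph{Osgood gauge} if
\begin{equation}\label{eq:osgood}
\int_0^\infty\frac{\mathrm d\Lambda}{\Theta(\Lambda)^2}<\infty .
\end{equation}

In the statements below, $\phi\in C^1(\overline\dom)$ is any function that does not vanish identically on $\U$. In each part (b), one may replace $k$ by $-k$ in the hypotheses, by changing $y$ into $-y$.

\begin{theo}[Critical growth]\label{th:growth}
There are exponents $p_0=p_0(\dom,\dom_0)>0$ and $p_1=p_1(n)<1$ with the following properties.
\begin{itemize}
\item[(a)] Assume that $|f(s)-a_0s|\le C(1+|s|^{p_0})$ on $\R$ for some $a_0\in\R$, and that $|k|\le Cm_\Theta$ near $0$ for some Osgood gauge. Then for every $T>0$ and $y_0\in L^2(\dom)$ there is a control such that $y(T)=0$ almost surely.
\item[(b)] Assume that $k(s)\ge c|s|^{p_1}$ for large $|s|$, with $c>0$. Let $T>0$ and $y_0=\mu\phi$ with $\mu$ large enough. Then there is $c'>0$ such that
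\[
\Pb\big(\norm{y(T)}_{L^2(\dom)}\ge c'\big)\ge c'\qquad\text{for every control.}
\]
If in addition $k>0$ on $\R\setminus\{0\}$, this holds for every $\mu>0$.
\end{itemize}
\end{theo}

\begin{theo}[Small data]\label{th:small}
Let $\Theta$ be a gauge.
\begin{itemize}
\item[(a)] Assume \eqref{eq:osgood} and $|k|\le Cm_\Theta$ near $0$. For all $T,\varepsilon>0$ there is $\delta>0$ such that, whenever $\norm{y_0}_{L^2(\dom)}\le\delta$, some bounded control gives $\Pb(y(T)=0)\ge1-\varepsilon$.
\item[(b)] Assume that \eqref{eq:osgood} fails and that $k\ge cm_\Theta$ near $0$, with $c>0$. If $y_0$ does not vanish almost everywhere on $\U$, then $\Pb(y(T)=0)=0$ for every $T>0$ and every control.
\end{itemize}
\end{theo}

\begin{theo}[Large data]\label{th:large}
Let $\Theta$ be a gauge.
\begin{itemize}
\item[(a)] Assume \eqref{eq:osgood} and $|k|\le Cm_\Theta$ on $\R$. There are $C',c'>0$ such that, for every $T>0$ and $y_0\in L^2(\dom)$, some control gives $\Pb(y(T)=0)\ge1-C'e^{-c'T}$.
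\item[(b)] Assume that \eqref{eq:osgood} fails and that $k(s)\ge cm_\Theta(s)$ for large $|s|$, with $c>0$. For all $T,K>0$, the solutions with datum $y_0=\mu\phi$ satisfy
\[
\lim_{\mu\to\infty}\ \sup_h\ \Pb\big(\norm{y(T)}_{L^2(\dom)}\le K\big)=0 .
\]
\end{itemize}
\end{theo}

Some comments are in order.
\begin{itemize}
\item For $0<p<1$, the function $f(s)=(1+s^2)^{p/2}-1$ is analytic, globally Lipschitz and sublinear. Its defect satisfies $k(s)=O(s^2)$ at $0$ and $k(s)\sim(p-1)|s|^p$ at infinity. So \eqref{eq:main} is null-controllable in every time if $p\le p_0$. If $p_1\le p<1$, it is neither null nor approximately controllable in any time, however small $a\ne0$ is. For $f(s)=(1+|s|)^p-1$ in the latter range, and for the analytic function $f(s)=s\arctan(\operatorname{arsinh}s)$, the failure also occurs for arbitrarily small data.

\item The property in Theorem \ref{th:small}(a) is the \emph{statistical local null-controllability} of \cite{HLP22}. If $k$ or $-k$ is comparable to $m_\Theta$ near $0$, this property holds \emph{if and only if} \eqref{eq:osgood} does, and there is no intermediate regime. Powers correspond to linear gauges, which satisfy \eqref{eq:osgood}. The threshold is seen on
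\begin{equation}\label{eq:example}
f(s)=|s|\exp\big(-|\log|s||^\theta\big),\qquad 0<\theta<1 .
\end{equation}
If $f$ has this form near $0$, the property holds exactly when $\theta>1/2$. These functions are $C^1$ with $f'(0)=0$. Thus the linearized equation can be null-controllable while the nonlinear one reaches zero with probability zero.

\item Theorem \ref{th:large} is sharp in the same sense. Suppose that $f$ is smooth near $0$ and has the form \eqref{eq:example} at infinity. For $\theta>1/2$, the probability of success tends to $1$ as $T\to\infty$, uniformly in the data. For $\theta\le1/2$, its infimum over the data is $0$ for every $T$.

\item The negative results allow controls with no finite moment. Their proofs only use the equation in one ball of $\U$, so they apply to boundary controls as well. On the positive side, we do not claim that the controls of Theorem \ref{th:growth}(a) have finite \emph{expected} energy.
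\end{itemize}

\subsection{Bibliographical comments}

For $a=0$, null-controllability goes back to \cite{LR95,FI96}. It holds for all globally Lipschitz $f$, and even for $f(s)=o(|s|\log^{3/2}|s|)$ \cite{FCZ00}.

The linear stochastic problem was first considered in \cite{BRT03}. Tang and Zhang \cite{TZ09} solved it with a second control, acting in the diffusion on the whole domain. L\"u \cite{Lu11} removed this second control for coefficients independent of $x$. The conjecture that one control suffices for all bounded adapted coefficients \cite[Section 12.2]{LZ22} was recently disproved by Huang and Liu \cite{HL26}, with a space-dependent noise coefficient. Positive one-control results are known for analytic coefficients on the torus \cite{LW26}, and for diffusions that obey spectral conditions \cite{HLP26,HP26}.

Nonlinear equations were raised as an open problem in \cite{TZ09}. With two controls, Hern\'andez-Santamar\'ia, Le Balc'h and Peralta \cite{HLP23} proved null-controllability for all globally Lipschitz nonlinearities. With one control, the same authors \cite{HLP22} introduced statistical local null-controllability and established it for power nonlinearities in dimension at most three. That paper is the starting point of the present one.

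To our knowledge, it was not known whether the second control of \cite{HLP23} is needed for a Lipschitz drift when the noise is $ay\dd W$. The example of \cite{HL26} does not decide this: it is linear, it is treated by duality, and the linear equation with noise $ay\dd W$ is controllable. Theorem \ref{th:growth}(b) shows that one control is not enough. We share with \cite{HL26} the use of the fact that a control has only a Gaussian-small effect at a distance over a short time.

\subsection{Strategy of proof}

\begin{itemize}
\item Section \ref{sec:contact} contains the main tool for the negative results. Suppose that $|z|$ lies under a steep barrier and touches it at an interior point. By \eqref{eq:defect}, the next Brownian increment creates there a source of one sign, which spreads before the control can react. Monotonicity in this one Gaussian variable shows, in the spirit of Wegner's estimate \cite{Weg81}, that the source is very unlikely to be cancelled. The solution would then cross the barrier. Hence contact is only possible near the final time.

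\item In Section \ref{sec:negative} we slide barriers onto the solution. At amplitude $e^{\pm\Lambda}$ they decay at a rate of order $\Theta(\Lambda)^2$, which explains \eqref{eq:osgood}.

\item In Section \ref{sec:statistical} we attain this rate by applying deterministic controls on short intervals. The iteration is of the kind used in \cite{LR95,LTT13,HLP22}, with time steps adapted to $\Theta$.

\item In Section \ref{sec:as} we prove Theorem \ref{th:growth}(a). A source in a thin layer is replaced by an almost equivalent source in the next layer, and so on up to $\dom_0$. This is a local form of impulse control \cite{PWX17}, which we derive from the harmonic extension of \cite{LR95,JL99}. The state becomes very large, but only ahead of a front that retreats into $\dom_0$.
\end{itemize}
The classical estimates that we use are listed in Appendix \ref{app}.

\section{A contact principle away from the control}\label{sec:contact}

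In this section $B$ is the open unit ball of $\R^n$, $a>0$, and $f$ satisfies Assumption \ref{ass} with $k\ge0$ on $\R$. We allow a general drift $b\in\R$ and write
\[
E(t)=\exp(aW(t)+bt),\qquad F(t,s)=\frac{f(E(t)s)}{E(t)},\qquad k_*(\xi)=\inf_{|s|\ge\xi}k(s).
\]
The function $F(t,\cdot)$ is $L$-Lipschitz and vanishes at $0$. We fix an adapted process $z$ with paths in $C((0,T]\times\overline B)$. For now it need not solve any equation.

\subsection{An anti-concentration estimate}

Let $N$ be a positive integer and $\delta=TN^{-10}$. A \emph{test of order $N$} consists of times $t_0,t_1\in\delta\Z\cap(0,T]$, points $x_0,x_1\in N^{-4}\Z^n$ and a radius $r\in N^{-4}\Z$ such that
\[
B(x_0,r)\subset B,\qquad r\ge\frac1{3N},\qquad |x_1-x_0|\le\frac r4,\qquad N^{-7}\le t_1-t_0\le r^2 .
\]
There are $O(N^{8n+24})$ such tests. Given one, let $v$ be the bounded solution of
\[
\partial_tv=\Delta v+F(t,v)\ \text{ in }(t_0,t_1)\times B(x_0,r),\qquad v=0\ \text{ on }\partial B(x_0,r),\qquad v(t_0)=z(t_0).
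\]
Let $\bar v$ be the mean of $v(t_1)$ over $B(x_1,N^{-4})$, and put $Z=|z(t_0,x_0)|$. For $\gamma\in(0,1)$, let $H\in\fil_{t_0}$ be the event on which $Z>0$ and
\begin{equation}\label{eq:H}
\begin{gathered}
z(t_0,\cdot)/z(t_0,x_0)\ge\tfrac13\ \text{ on }B(x_0,2N^{-4}),\qquad |z(t_0,\cdot)|\le e^{4N}Z\ \text{ on }B(x_0,r),\\
k_*\big(E(t_0)Z/17\big)\ge\tfrac15e^{-\gamma N}E(t_0)Z .
\end{gathered}
\end{equation}

\begin{lem}\label{lem:anti}
There is $C_n\ge1$, depending only on $n$, with the following property. If $N$ is large in terms of $n,T,a,L,\gamma$ and $|b|\le N^2$, then every test of order $N$ satisfies
\begin{equation}\label{eq:anti}
\Pb\left(H\cap\Big\{|\bar v|\le Z\exp\Big(-3\gamma N-C_n\frac{|x_1-x_0|^2}{t_1-t_0}\Big)\Big\}\right)\le e^{-\gamma N}.
\end{equation}
\end{lem}

\begin{proof}
\textbf{Step 1: Isolating one Gaussian variable.} Put
\[
\xi=\frac{W(t_0+\delta)-W(t_0)}{\sqrt\delta},\qquad \eta(t)=\frac{\min((t-t_0)_+,\delta)}{\sqrt\delta},\qquad W^\perp=W-\xi\eta .
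\]
The variable $\xi$ is standard Gaussian and independent of the $\sigma$-algebra $\mathcal H$ generated by $\fil_{t_0}$ and $W^\perp$. For $\theta\in\R$, define $E^\theta$, $v^\theta$ and $\bar v^\theta$ by replacing $W$ with $W^\perp+\theta\eta$. These are $\mathcal H$-measurable, and $v=v^\xi$.

Outside an event of $\mathcal H$ of probability at most $e^{-N}$, we have $a|W^\perp(t)-W(t_0)|\le1/2$ on $[t_0,t_0+\delta]$. Since $aN\sqrt\delta+|b|\delta\le1/2$, this gives
\begin{equation}\label{eq:Eratio}
e^{-1}\le E^\theta(t)/E(t_0)\le e\qquad\text{for }t\in[t_0,t_0+\delta],\ |\theta|\le N .
\end{equation}
From now on we assume \eqref{eq:Eratio} and $H$.

\textbf{Step 2: The solution stays away from zero near $x_0$.} The function $v^\theta$ solves a linear heat equation with a potential bounded by $L$. A Brownian path started in $B(x_0,N^{-4})$ leaves $B(x_0,2N^{-4})$ within time $\delta$ with probability at most $\pi_N=2n\exp(-N^2/(4nT))$. By (A1) and \eqref{eq:H},
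\begin{equation}\label{eq:persist}
\frac{v^\theta}{z(t_0,x_0)}\ge\frac13e^{-L\delta}(1-\pi_N)-e^{L\delta+4N}\pi_N\ge\frac16\qquad\text{on }[t_0,t_0+\delta]\times B(x_0,N^{-4}).
\end{equation}

\textbf{Step 3: Monotonicity.} Let $-N\le\theta<\theta'\le N$. By \eqref{eq:defect}, the difference $w=v^{\theta'}-v^\theta$ has zero initial and boundary values and solves $\partial_tw=\Delta w+qw+\Xi$, where $|q|\le L$ and
\[
\Xi=a\eta(t)\int_\theta^{\theta'}\frac{k\big(E^\vartheta(t)v^\theta\big)}{E^\vartheta(t)}\dd\vartheta\ge0 .
\]
By \eqref{eq:H}, \eqref{eq:Eratio} and \eqref{eq:persist},
\[
\Xi\ge\frac{a\sqrt\delta}{10e}(\theta'-\theta)e^{-\gamma N}Z\qquad\text{on }[t_0+\delta/2,t_0+\delta]\times B(x_0,N^{-4}).
\]
For $(t,x')$ in this set and $x\in B(x_1,N^{-4})$, both $x$ and $x'$ lie in $B(x_0,r/2)$, and
\[
\frac{|x-x'|^2}{t_1-t}\le\frac{4|x_1-x_0|^2}{t_1-t_0}+1 .
\]
Therefore (A1) and (A2) give, with $C$ depending only on $n$,
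\[
\bar v^{\theta'}-\bar v^\theta\ge N^{-C}(\theta'-\theta)Z\exp\Big(-\gamma N-C_n\frac{|x_1-x_0|^2}{t_1-t_0}\Big).
\]
So the set of $\theta\in[-N,N]$ for which $|\bar v^\theta|$ is below the threshold in \eqref{eq:anti} has length at most $2N^Ce^{-2\gamma N}$. Conditioning on $\mathcal H$, we bound the probability in \eqref{eq:anti} by $2N^Ce^{-2\gamma N}+e^{-N}+2e^{-N^2/2}\le e^{-\gamma N}$.
\end{proof}

\subsection{Contact with a barrier}

Fix the constants
\[
A=1440\,n,\qquad \kappa=\frac1{800\,C_nA},\qquad \gamma=\frac\kappa{100},
\]
which depend only on $n$. Let $N_0$ be an integer, large in terms of $n,T,a,L$, and let $|b|\le N_0^2$. We denote by $\mathcal G(N_0)$ the event on which, for all $N\ge N_0$:
\begin{itemize}
\item the event in \eqref{eq:anti} occurs for no test of order $N$;
\item $|\log E(s)-\log E(s')|\le1$ whenever $s,s'\in[0,T]$ and $|s-s'|\le TN^{-10}$.
\end{itemize}
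For fixed $b$, these events increase with $N_0$. By Lemma \ref{lem:anti} and a union bound,
\begin{equation}\label{eq:good}
\Pb(\mathcal G(N_0))\ge1-e^{-\gamma N_0/2}.
\end{equation}
This bound is uniform in $z$ and $b$.

A \emph{barrier} on an interval $I\subset[0,T]$ containing $T$ is a function
\[
\ell(t,x)=\alpha(t)+\frac{\beta(t)}{1-|x|},\qquad (t,x)\in I\times B,
\]
where $\alpha$ and $\beta$ are locally Lipschitz and
\begin{equation}\label{eq:barrier}
\beta\ge N_0,\qquad \alpha'=-\beta^2,\qquad |\beta'|\le\kappa\beta^2 .
\end{equation}
In the next statement the barrier may depend on the whole sample path.

\begin{prop}\label{prop:contact}
The following holds on $\mathcal G(N_0)$. Suppose that $z$ is continuous on $I\times\overline B$ and is a weak solution of
\[
\partial_tz=\Delta z+F(t,z)+S\qquad\text{in }I\times B .
\]
Let $\ell$ be a barrier such that $|z|\le e^\ell$ on $I\times B$, with equality at some point $(t,x)$. Put $Y=E(t)|z(t,x)|$, and assume that:
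\begin{itemize}
\item[(i)] $k_*(Y/100)\ge Y\exp\big(-\gamma\beta(t)/(1-|x|)\big)$;
\item[(ii)] $|S(t',\cdot)|\le e^{\alpha(t)}$ for all $t'\in I$ with $t'\ge t-\beta(t)^{-2}$;
\item[(iii)] either $t-\beta(t)^{-2}\in I$, or $0\in I$ and $\norm{\nabla z(0)}_{L^\infty(B)}\le\beta(t)|z(t,x)|$.
\end{itemize}
Then $\norm{z(T)}_{L^1(B)}\ge e^{\alpha(T)}$.
\end{prop}

\begin{proof}
Write
\[
\beta=\beta(t),\qquad \rho=1-|x|,\qquad Z_0=|z(t,x)|,\qquad N=\lceil\beta/\rho\rceil,\qquad \sigma=\frac{\rho^2}{AN}.
\]
Then $N\ge N_0$, $\rho\ge1/N$, $N\rho/2\le\beta\le N\rho$ and $2\sigma\le1/\beta$. Moreover,
\begin{equation}\label{eq:Z0}
Z_0\ge e^{\alpha(t)+N-1}\ge e^{\alpha(T)+N-1}.
\end{equation}
Since $|(1/\beta)'|\le\kappa$, every $t'\in I$ with $|t'-t|\le1/\beta$ satisfies
\begin{equation}\label{eq:beta}
\beta/2\le\beta(t')\le2\beta,\qquad |\beta(t')-\beta|\le4\kappa\beta^2|t'-t| .
\end{equation}

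\textbf{Step 1: Bounds near the contact point.} By \eqref{eq:barrier} and \eqref{eq:beta},
\begin{equation}\label{eq:big}
|z(t',x')|\le e^{3N}Z_0\qquad\text{for }t'\in I\cap[t,t+2\sigma],\ |x'-x|\le\rho/2 .
\end{equation}
For $t'\in I$ with $|t'-t|\le N^{-4}$ and $|x'-x|\le N^{-2}$, the barrier differs from $\ell(t,x)$ by at most an absolute constant. On this cylinder, $|z|$ and $|\partial_tz-\Delta z|$ are thus at most $C(1+L)Z_0$. We rescale the cylinder to unit size and apply (A3), which is allowed by (iii). For $N_0$ large we obtain
\begin{equation}\label{eq:holder}
\frac12\le\frac{z(t',x')}{z(t,x)}\le\frac32\qquad\text{for }t\le t'\le\min(T,t+N^{-6}),\ |x'-x|\le N^{-3}.
\end{equation}
If $T-t\le N^{-6}$, the conclusion follows from \eqref{eq:holder} and \eqref{eq:Z0}. We assume from now on that $T-t>N^{-6}$.

\textbf{Step 2: Choice of a test.} Choose grid values $t_0\in(t,t+\delta]$, $r\in[\rho/3,2\rho/5]$, and $x_0$ with $|x_0-x|\le\sqrt nN^{-4}$. There are two cases.
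\begin{itemize}
\item If $t+\sigma\le T$, put $x^\sharp=(1-\kappa\rho)x$. Choose grid values $t_1\in[t+\sigma,t+\sigma+\delta]\cap[0,T]$ and $x_1$ with $|x_1-x^\sharp|\le\sqrt nN^{-4}$.
\item If $t+\sigma>T$, take $t_1=T$ and $x_1=x_0$.
\end{itemize}
In both cases we get a test of order $N$ with $B(x_0,r)\subset B(x,\rho/2)$ and $t_1\le t+2\sigma$. In the first case $|x_1-x_0|\le2\kappa\rho$ and $t_1-t_0\ge\sigma/2$. So in both cases
\[
C_n\frac{|x_1-x_0|^2}{t_1-t_0}\le8C_nA\kappa^2N=\gamma N .
\]
The first line of \eqref{eq:H} follows from \eqref{eq:big} and \eqref{eq:holder}. The second follows from (i), because $Y/(2e)\le E(t_0)Z\le3eY/2$. By the definition of $\mathcal G(N_0)$,
\[
|\bar v|\ge\tfrac12Z_0e^{-4\gamma N}.
\]

\textbf{Step 3: The boundary values arrive too late.} The difference $z-v$ vanishes at time $t_0$. It solves a linear heat equation with a potential bounded by $L$ and with source $S$. Its lateral boundary values are bounded by \eqref{eq:big}.

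The points of $B(x_1,N^{-4})$ are at distance at least $\rho/6$ from $\partial B(x_0,r)$. From these points, the probability of exit within time $2\sigma$ is at most $2n\exp(-AN/(288n))=2ne^{-5N}$. By (A1), (ii) and \eqref{eq:Z0},
\[
|z(t_1)-v(t_1)|\le Ce^Le^{-N}Z_0\qquad\text{on }B(x_1,N^{-4}).
\]
Hence the mean $\bar z$ of $z(t_1)$ over this ball satisfies
\begin{equation}\label{eq:lower}
|\bar z|\ge Z_0e^{-5\gamma N}.
\end{equation}
In the second case of Step 2 we have $t_1=T$, and \eqref{eq:lower} and \eqref{eq:Z0} give the conclusion.

\textbf{Step 4: The first case is impossible.} We have $1-|x^\sharp|=\rho(1+\kappa|x|)$. By \eqref{eq:barrier} and \eqref{eq:beta},
\[
\ell(t_1,x^\sharp)-\ell(t,x)\le-\frac{\rho^4}{16A}N-\frac{\kappa|x|}4N+\frac{8\kappa}AN .
\]
The three terms come from $\alpha$, from the displacement in space, and from the variation of $\beta$. If $|x|\le1/2$, the first is at most $-\kappa N/8$. If $|x|\ge1/2$, the second is. The third is at most $\kappa N/180$.

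On $B(x_1,N^{-4})$, the function $\ell(t_1,\cdot)$ differs from $\ell(t_1,x^\sharp)$ by at most $1$. Hence $|\bar z|\le Z_0e^{-\kappa N/10}=Z_0e^{-10\gamma N}$, which contradicts \eqref{eq:lower}.
\end{proof}

\section{Proof of the negative results}\label{sec:negative}

Changing $W$ into $-W$, we assume $a>0$. Choose a ball with closure in $\U$ on which $y_0$ is not zero almost everywhere. When $y_0=\mu\phi$, we center it at a point where $\phi\ne0$. A translation and a parabolic dilation turn this ball into $B$. They change $T$, $a$ and $f$ by constant factors, and so preserve the hypotheses.

The control does not appear in \eqref{eq:z} near $\overline B$. By (A3), $z$ is continuous on $(0,T]\times\overline B$, and on $[0,T]\times\overline B$ when $y_0=\mu\phi$.

If a gauge violates \eqref{eq:osgood}, its slope tends to $0$. Replacing it by a tangent line on an initial segment only increases it. We may therefore assume that it is $(\gamma\kappa/8)$-Lipschitz. We extend $\Theta$ to $(-\infty,0]$ as a constant.

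\subsection{Small amplitudes}

\begin{proof}[Proof of Theorem \ref{th:small}(b)]
Let $s_0\in(0,1]$ be such that $k\ge cm_\Theta$ on $[-s_0,s_0]$. Let $\tilde f$ agree with $f$ on this interval and be continued by its tangent lines outside. Its defect $\tilde k$ equals $k(\pm s_0)$ for $\pm s\ge s_0$. Hence $\tilde k\ge0$, and $\tilde k_*(\xi)\ge cm_\Theta(\xi)$ for $0<\xi\le s_0$.

We apply Section \ref{sec:contact} to $\tilde f$, with $b=-a^2/2$. By \eqref{eq:good}, almost every sample belongs to $\mathcal G(N_0)$ for all large $N_0$. Fix such a sample and suppose that $y(T)=0$. Put
\[
T_*=\inf\{t>0:\ y=0\text{ on }[t,T]\times B\}.
\]
If $T_*=0$, then $y_0=0$ on $B$ by continuity in $L^2$, contrary to the choice of $B$. So it suffices to exclude $T_*>0$. In that case there are $0<t_-<t_+<T_*$ and $x_+\in B$ such that $|y|\le s_0$ on $[t_-,T]\times\overline B$ and $z(t_+,x_+)\ne0$. On $[t_-,T]\times B$, the function $z$ solves the equation with nonlinearity $\tilde f$ and $S=0$.

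Let $\nu=N_0+2\Theta/\gamma$, which is $\kappa$-Lipschitz, and solve
\[
\Lambda'=\nu(\Lambda)^2,\qquad \Lambda(t_+)=N_0^{3/2}.
\]
The solution exists on all of $[t_-,T]$, because \eqref{eq:osgood} fails. Consider
\[
\log|z(t,x)|+\Lambda(t)-\frac{\nu(\Lambda(t))}{1-|x|}\qquad\text{on }[t_-,T]\times B .
\]
For large $N_0$ this function is positive at $(t_+,x_+)$, since $\nu(N_0^{3/2})=o(N_0^{3/2})$. It is negative for $t\le(t_-+t_+)/2$, since there $\Lambda(t)\le N_0^{3/2}-N_0^2(t_+-t_-)/2$. It therefore attains a maximum $c_0>0$ at some point $(t,x)$ with $t>(t_-+t_+)/2$.

The functions $\alpha=c_0-\Lambda$ and $\beta=\nu(\Lambda)$ define a barrier with contact at $(t,x)$. Conditions (ii) and (iii) of Proposition \ref{prop:contact} hold for large $N_0$. For (i), note that $e^{-\Lambda(t)}\min_{[0,T]}E\le Y\le s_0$. Thus
\[
\Theta(\log(100/Y))\le\Theta(\Lambda(t))+C\le\gamma\beta(t)/2+C,
\]
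where $C$ depends on the sample but not on $N_0$. So (i) holds for large $N_0$. Proposition \ref{prop:contact} gives $z(T)\not\equiv0$ on $B$, a contradiction.
\end{proof}

\subsection{Large amplitudes}

\begin{proof}[Proof of Theorems \ref{th:growth}(b) and \ref{th:large}(b)]
Set $p_1=1-\gamma\kappa/8$. For Theorem \ref{th:growth}(b), take $\Theta(\Lambda)=1+(1-p_1)\Lambda_+$. In both theorems, $\Theta$ is then $(\gamma\kappa/8)$-Lipschitz and $k(s)\ge c|s|e^{-\Theta(\log|s|)}$ for $|s|\ge s_1$, for some $s_1\ge1$. We treat three cases together.
\begin{itemize}
\item[(I)] Theorem \ref{th:growth}(b) with $\mu$ large. We take $b=N_0^2$.
\item[(II)] Theorem \ref{th:growth}(b) with $k>0$ on $\R\setminus\{0\}$ and $\mu$ fixed. We take $b=N_0^2$.
\item[(III)] Theorem \ref{th:large}(b). We take $b=-a^2/2$.
\end{itemize}
The integer $N_0$ will be large and independent of the control. In cases (I) and (III), it is chosen before $\mu$.

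\textbf{Step 1: Preparation.} In case (II) let $\tilde f=f$. Otherwise, let $\tilde f=f$ for $|s|\ge s_1$, and let $\tilde f(s)/s$ be affine on $[-s_1,0)$ and on $(0,s_1]$, with $C^1$ matching at $\pm s_1$. In all cases $\tilde f$ satisfies Assumption \ref{ass} for some $L$, its defect $\tilde k$ is positive away from $0$, and $f-\tilde f$ is bounded. In $B$, the function $z$ solves the equation with nonlinearity $\tilde f$ and source $S=E^{-1}(f-\tilde f)(Ez)$.

Let $\varsigma=b/a+a/2$, and let $\Qb$ have density $\exp(\varsigma W(T)-\varsigma^2T/2)$ with respect to $\Pb$. By Girsanov's theorem, $\widetilde W(t)=W(t)-\varsigma t$ is a Brownian motion under $\Qb$, and $E(t)=\exp(a\widetilde W(t)+bt)$. In case (III), $\Qb=\Pb$.

We apply Section \ref{sec:contact} to $\tilde f$ under $\Qb$. Given $\varepsilon\in(0,1/2)$, choose $M$, independent of $N_0$, so that for all large $N_0$ the event
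\[
\mathcal A=\mathcal G(N_0)\cap\Big\{\sup_{[0,T]}a|\widetilde W|\le M\Big\}
\]
satisfies $\Qb(\mathcal A)\ge1-\varepsilon$. We fix a sample in $\mathcal A$ and put
\[
\Lambda_1=M+1+\frac{a^2T}2+\log\big(1+\norm{f-\tilde f}_\infty\big),\qquad
\nu(\Lambda)=N_0+\frac4\gamma\big(\Theta(\max(\Lambda,\Lambda_1))-\Theta(\Lambda_1)\big).
\]

\textbf{Step 2: Sliding.} For $\lambda\in\R$, let $\Lambda_\lambda$ be the maximal backward solution in $[0,T]$ of
\[
\Lambda'=b-\nu(\Lambda)^2,\qquad \Lambda(T)=\lambda .
\]
It is nonincreasing in time. The function $\nu$ is $(\kappa/2)$-Lipschitz and $|b|\le\nu^2$. Hence $\alpha=\Lambda_\lambda-bt$ and $\beta=\nu(\Lambda_\lambda)$ define a barrier $\ell_\lambda$ on the interval of existence. We set $\ell_\lambda=+\infty$ outside this interval and on $\partial B$.

The function $\ell_\lambda$ is continuous in $(\lambda,t,x)$ with values in $(-\infty,+\infty]$, and nondecreasing in $\lambda$. It tends to $+\infty$ uniformly as $\lambda\to+\infty$, while $\ell_\lambda(0,0)\to-\infty$ as $\lambda\to-\infty$. Since $y_0(0)\ne0$, there is a smallest $\lambda$ such that $|z|\le e^{\ell_\lambda}$ on $[0,T]\times\overline B$. By compactness, equality holds at some point $(t,x)$. From now on $\Lambda=\Lambda_\lambda$ for this value of $\lambda$.

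\textbf{Step 3: Lower bounds on $\Lambda$.} The inequality $|z|\le e^{\ell_\lambda}$ at $(0,0)$ reads
\begin{equation}\label{eq:start}
\Lambda(0)+\nu(\Lambda(0))\ge\log|y_0(0)|,
\end{equation}
where the left side may be infinite. If $b=N_0^2$, every value below $\Lambda_1$, and $\Lambda_1$ itself, is an equilibrium. So in case (I) we have $\Lambda\ge\Lambda_1$ throughout, as soon as $|y_0(0)|\ge e^{\Lambda_1+N_0}$. In case (II), either $\Lambda\ge\Lambda_1$ throughout, or $\Lambda$ is constant and $\Lambda+N_0\ge\log|y_0(0)|$.

In case (III), the integral $\int^\infty(\nu^2-b)^{-1}$ diverges. So there is no blow-up, and
\[
\int_{\Lambda(T)}^{\Lambda(0)}\frac{\mathrm d\Lambda}{\nu(\Lambda)^2-b}=T .
\]
With \eqref{eq:start}, this shows that $\Lambda(T)\to\infty$ as $\mu\to\infty$, uniformly in the sample and the control. In particular $\Lambda\ge\Lambda_1$ for large $\mu$.

\textbf{Step 4: The hypotheses of Proposition \ref{prop:contact}.} Put $\rho=1-|x|$. At the contact point,
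\[
\log Y=a\widetilde W(t)+\Lambda(t)+\beta(t)/\rho .
\]
By Step 3, $Y$ is bounded below by a positive constant independent of $N_0$. Since $\tilde k$ is continuous and positive away from $0$, and $\xi e^{-\Theta(\log\xi)}$ increases with $\xi$, we get $\tilde k_*(Y/100)\ge c_1Ye^{-\Theta(\log Y)}$, with $c_1>0$ independent of $N_0$. Furthermore,
\[
\Theta(\log Y)\le\Theta(\Lambda(t))+\frac{\gamma\beta(t)}{4\rho}+M\le\Theta(\Lambda_1)+M+\frac{\gamma\beta(t)}{2\rho}.
\]
This gives (i) for large $N_0$.

In case (II), $S=0$. In the other cases, for $t'\ge t-\beta(t)^{-2}$,
\[
|S(t',\cdot)|\le\norm{f-\tilde f}_\infty e^{M-bt'}\le e^{\Lambda_1-bt}\le e^{\alpha(t)} .
\]
This gives (ii).

Finally, $|(1/\beta)'|\le\kappa$ shows that the barrier is finite on $[\max(0,t-\beta(t)^{-2}),T]$. If $t\ge\beta(t)^{-2}$, then (iii) holds. Otherwise \eqref{eq:beta} gives $\ell_\lambda(t,x)\ge\ell_\lambda(0,0)-8$, so that $|z(t,x)|\ge e^{-8}|y_0(0)|$. Then (iii) holds as soon as $N_0\ge e^8\norm{\nabla\phi}_{L^\infty(B)}/|\phi(0)|$.

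\textbf{Step 5: Conclusion.} By Proposition \ref{prop:contact},
\[
\norm{y(T)}_{L^1(B)}\ge E(T)e^{\alpha(T)}\ge e^{\Lambda(T)-M}\qquad\text{on }\mathcal A .
\]
In case (III) the right side tends to infinity with $\mu$, and $\Pb(\mathcal A)\ge1-\varepsilon$. This proves Theorem \ref{th:large}(b).

In cases (I) and (II), the right side is bounded below by a positive constant independent of the control. The Cauchy--Schwarz inequality gives $\Pb(\mathcal A)\ge e^{-\varsigma^2T}\Qb(\mathcal A)^2\ge e^{-\varsigma^2T}/4$. This proves Theorem \ref{th:growth}(b).
\end{proof}

\section{Statistical null-controllability under the Osgood condition}\label{sec:statistical}

Let $\Theta$ be an Osgood gauge. We may replace it by $\min(\Theta,1+\Lambda)$, which is again an Osgood gauge and has a larger $m_\Theta$. Then $\Theta$ is $1$-Lipschitz and unbounded, and $m_\Theta$ is nondecreasing on $(0,\infty)$.

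We write $\norm{\cdot}_\infty$ for the supremum norm, and $C_0(\overline\dom)$ for the continuous functions that vanish on $\Gamma$. With bounded controls, $y(t)\in C_0(\overline\dom)$ for $t>0$. Let $K$ be the constant in (A4).

\subsection{One step}

\begin{lem}\label{lem:step}
Assume that $|k|\le Cm_\Theta$ on $[-1,1]$ and let $Y=e^{-\Lambda}$. If this bound holds on $\R$, we also allow $Y=e^\Lambda$. Let $\Lambda$ be large and $\tau=8K/\Theta(\Lambda)$. Suppose that $y(t)\in C_0(\overline\dom)$ and $\norm{y(t)}_\infty\le Y$. Then there is an adapted control on $[t,t+\tau]$, bounded by $Y':=Ye^{1+\Theta(\Lambda)/8}$, such that
\[
\Pb\big(\norm{y(t+\tau)}_\infty\le Ye^{-\Theta(\Lambda)/4}\ \big|\ \fil_t\big)\ge1-C'\tau .
\]
\end{lem}

\begin{proof}
Fix a dense sequence in the ball of radius $Y$ of $C_0(\overline\dom)$, and for each of its terms a controlled trajectory on $[t,t+\tau]$ given by (A4). Select the first term within distance $m_\Theta(Y')$ of $y(t)$. This choice is $\fil_t$-measurable. Let $u$ and $g$ be the corresponding trajectory and control. Both are bounded by $Y'/e$.

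Put $\mathcal E(s)=E(s)/E(t)$ and $h=\min(\mathcal E,e)g$. With conditional probability at least $1-C'\tau$, we have $|\log\mathcal E|\le1$ on $[t,t+\tau]$. On this event, \eqref{eq:defect} shows that $w=y/\mathcal E-u$ solves
\[
\partial_sw=\Delta w+qw+\int_0^{\log\mathcal E}e^{-\vartheta}k(e^\vartheta u)\dd\vartheta,\qquad |q|\le L .
\]
The source and the initial value are bounded by $Cm_\Theta(Y')$. Since $u(t+\tau)=0$, the maximum principle gives $\norm{y(t+\tau)}_\infty\le Cm_\Theta(Y')$.

For large $\Lambda$ we have $|\log Y'|\ge\Lambda/2$, and $\Theta(\Lambda/2)\ge\Theta(\Lambda)/2$ by concavity. Hence $Cm_\Theta(Y')\le CeYe^{-3\Theta(\Lambda)/8}\le Ye^{-\Theta(\Lambda)/4}$.
\end{proof}

\subsection{The iteration}

For large $\Lambda_0$, define
\[
\Lambda_{j+1}=\Lambda_j+\Theta(\Lambda_j)/4,\qquad \tau_j=8K/\Theta(\Lambda_j).
\]
Since $\Theta(\Lambda_{j+1})\le\frac54\Theta(\Lambda_j)$, we have
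\begin{equation}\label{eq:sum}
\sum_{j\ge0}\tau_j\le50K\int_{\Lambda_0}^\infty\frac{\mathrm d\Lambda}{\Theta(\Lambda)^2},
\end{equation}
and the right side tends to $0$ as $\Lambda_0\to\infty$.

\begin{proof}[Proof of Theorem \ref{th:small}(a)]
Choose $\Lambda_0$ so that $\sum\tau_j\le T/2$ and $C'\sum\tau_j\le\varepsilon/2$. Use no control on $[0,T/2]$. By smoothing, $\norm{y(T/2)}_\infty\le C_TE(T/2)\norm{y_0}_{L^2(\dom)}$. For small $\delta$, this is at most $e^{-\Lambda_0}$ with probability at least $1-\varepsilon/2$.

Now apply Lemma \ref{lem:step} on consecutive intervals of lengths $\tau_0,\tau_1,\dots$, to pass from the bound $e^{-\Lambda_j}$ to the bound $e^{-\Lambda_{j+1}}$. If one of these bounds fails, switch the control off. The resulting control is adapted and bounded. With probability at least $1-\varepsilon$ no bound fails. By continuity, $y$ then vanishes at time $T/2+\sum\tau_j$, and it stays zero with zero control.
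\end{proof}

\begin{proof}[Proof of Theorem \ref{th:large}(a)]
Fix $\Lambda_0$ so that $\sum\tau_j\le1$ and $C'\sum\tau_j\le1/2$. An \emph{attempt} has four phases, each of length at most $1$.
\begin{itemize}
\item Use no control for one unit of time. Let $J\ge0$ be the least index such that $\norm y_\infty\le e^{\Lambda_J}$ at the end.
\item For $j=J,\dots,1$, apply Lemma \ref{lem:step} for a time $\tau_j$, to pass from $e^{\Lambda_j}$ to $e^{\Lambda_j-\Theta(\Lambda_j)/4}\le e^{\Lambda_{j-1}}$. Conditionally on $J$, the times involved are deterministic. This phase succeeds with probability at least $1/2$.
\item Use no control for one unit of time. The supremum norm is multiplied by at most $e^L$ times the ratio of the values of $E$ at the two ends. Since $a\ne0$, it drops from $e^{\Lambda_0}$ to below $e^{-\Lambda_0}$ with a fixed positive probability.
\item Run the iteration of the previous proof. It succeeds with probability at least $1/2$.
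\end{itemize}
After a failure, the control is switched off until the next attempt. Whatever the starting state, an attempt reaches zero with conditional probability at least some fixed $\pi>0$. We start an attempt at each multiple of $4$ until one succeeds. This gives $\Pb(y(T)=0)\ge1-(1-\pi)^{\lfloor T/4\rfloor}$.
\end{proof}

\section{Almost sure null-controllability for slow growth}\label{sec:as}

In this section $\norm{\cdot}$ is the norm of $L^2(\dom)$, $\norm{\cdot}_X$ is that of $L^2(X)$, and $e^{t\Delta}$ is the Dirichlet heat semigroup.

\subsection{Moving a source to the next layer}

Let $\dom_1\Subset\dom_0$ be a ball. By \cite[Lemma 1.1]{FI96}, there is $\psi\in C^2(\overline\dom)$ that is positive in $\dom$, vanishes on $\Gamma$, and has no critical point in $\overline\dom\setminus\dom_1$. We normalize it by $|\nabla\psi|\le1$. Its extension by zero is then $1$-Lipschitz on $\R^n$. For small $d>0$ and $j\ge0$, put
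\[
\Sigma_j=\{x\in\dom:\ jd\le\psi(x)<(j+1)d\},\qquad S_j=\Sigma_j\setminus\dom_0 .
\]

\begin{lem}\label{lem:transfer}
There are $Q\ge2$ and $d_0\in(0,1)$, depending only on $\dom$ and $\dom_0$, with the following property. For $d\le d_0$, $j\ge0$ and $\ell\ge1$, there is a linear operator $\mathcal R:L^2(S_j)\to L^2(\Sigma_{j+1})$ such that, for all $G\in L^2(S_j)$,
\[
\norm{\mathcal RG}\le e^{(Q-2)\ell}\norm G,\qquad \norm{e^{(d^2/\ell)\Delta}(G-\mathcal RG)}\le e^{-2\ell}\norm G .
\]
\end{lem}

\begin{proof}
Let $\sigma=d^2/\ell$, $\varphi\in L^2(\dom)$ and $u=e^{\sigma\Delta}\varphi$. The function
\[
U(\cdot,s)=\frac{\sinh(s\sqrt{-\Delta})}{\sqrt{-\Delta}}\,u
\]
is harmonic in $\dom\times\R$. It vanishes on $\Gamma\times\R$ and at $s=0$, and $\partial_sU(\cdot,0)=u$. Moreover $\norm{U(\cdot,s)}\le|s|e^{s^2/(4\sigma)}\norm\varphi$.

Let $(x_i)$ be a maximal $d$-separated subset of $S_j$. From $x_i$, follow the gradient flow of $\psi$ until $\psi=(j+\frac32)d$. For small $d$ the flow avoids $\dom_1$. It thus reaches a point $x_i'$ with $|x_i'-x_i|\le K_1d$, where $K_1$ is independent of $d$, and $B(x_i',d/2)\subset\Sigma_{j+1}$.

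Apply (A5) to each pair $(x_i,x_i')$, square, and sum over $i$. The balls involved have bounded overlap, so H\"older's inequality gives
\[
\norm u_{S_j}\le C\norm u_{\Sigma_{j+1}}^\vartheta\big(e^{C\ell}\norm\varphi\big)^{1-\vartheta},
\]
with $C$ and $\vartheta\in(0,1)$ independent of $d$, $j$ and $\ell$. For $Q$ large enough, this implies
\[
\norm{e^{\sigma\Delta}\varphi}_{S_j}^2\le e^{2(Q-2)\ell}\norm{e^{\sigma\Delta}\varphi}_{\Sigma_{j+1}}^2+e^{-4\ell}\norm\varphi^2 .
\]
Consequently, there is a linear contraction $\mathcal C$ from $L^2(\Sigma_{j+1})\times L^2(\dom)$ to $L^2(S_j)$ such that, for all $\varphi$,
\[
\chi_{S_j}e^{\sigma\Delta}\varphi=\mathcal C\big(e^{(Q-2)\ell}\chi_{\Sigma_{j+1}}e^{\sigma\Delta}\varphi,\ e^{-2\ell}\varphi\big).
\]
Write $\mathcal C^*=(\mathcal C_1^*,\mathcal C_2^*)$. Taking adjoints, we find $e^{\sigma\Delta}G=e^{(Q-2)\ell}e^{\sigma\Delta}\mathcal C_1^*G+e^{-2\ell}\mathcal C_2^*G$. We set $\mathcal R=e^{(Q-2)\ell}\mathcal C_1^*$.
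\end{proof}

\subsection{A retreating front}

Fix an integer $R$ with $R^2\ge4(Q+1)$, and set
\[
p_0=\tfrac12Q^{-R-2}.
\]

\begin{prop}\label{prop:approx}
Assume that $|f(s)-a_0s|\le C(1+|s|^{p_0})$. For all $M,\varepsilon>0$ there are $\tau\in(0,\varepsilon]$ and an adapted feedback control on $[0,\tau]$ such that
\[
\norm{y_0}\le M\quad\Longrightarrow\quad\Pb\big(\norm{y(\tau)}\le\varepsilon\big)\ge1-\varepsilon .
\]
\end{prop}

\begin{proof}
Put $\mathcal E(t)=e^{a_0t}E(t)$, $z=y/\mathcal E$ and $h=\mathcal Eg$. Then
\[
\partial_tz=\Delta z+F+\chi_{\dom_0}g,\qquad F=\mathcal E^{-1}f(\mathcal Ez)-a_0z .
\]
As $\tau\to0$, the probability that $|\log\mathcal E|\le1$ on $[0,\tau]$ tends to $1$. All estimates below are made on this event. There, by H\"older's inequality, a constant $C_1$ exists such that
\begin{equation}\label{eq:sub}
\norm{F(t)}_X\le C_1\big(1+\norm{z(t)}_X^{p_0}\big)\qquad\text{for every measurable }X\subset\dom .
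\end{equation}

\textbf{Step 1: Parameters.} Choose $\ell_*\ge1$ such that $C_1(1+4e^{\ell/2})\le e^\ell/8$ for all $\ell\ge\ell_*$. Given $d\le d_0$, let $i_0\ge0$ be the least integer such that
\[
Md^{-2}+C_1M^{p_0}\le\tfrac18\exp(\ell_*Q^{i_0}).
\]
Let $J$ be the largest index with $\Sigma_J\ne\emptyset$, and put $\tau=(i_0+J+2)d^2$. Since $J=O(1/d)$ and $i_0=O(\log\log(1/d))$, we have $\tau\to0$ as $d\to0$. We assume $\tau\le1$.

For $t\in[id^2,(i+1)d^2)$, call the index $j$ \emph{active} if $j\ge i-i_0$, and give it the level
\[
\ell_j(t)=\ell_*Q^{\,j+i_0-i}.
\]
Finally, write $z=z^0+w$ with $z^0(t)=(1-t/d^2)_+e^{t\Delta}y_0$. Then $w(0)=0$ and
\[
\partial_tw=\Delta w+\Phi+\chi_{\dom_0}g,\qquad \Phi=F+d^{-2}\chi_{\{t<d^2\}}e^{t\Delta}y_0 .
\]

\textbf{Step 2: The feedback.} At time $t$, for each active $j\ge0$, let $\mathcal R_j$ be the operator of Lemma \ref{lem:transfer} with $\ell=\ell_j(t)$. Define recursively
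\[
G_j=\chi_{S_j}(\Phi+\mathcal R_{j-1}G_{j-1}),\qquad g=-\chi_{\dom_0}\Big(\Phi+\sum_j\mathcal R_jG_j\Big).
\]
Here $G_j=0$ if $j$ is negative or inactive. The control $g$ is a bounded linear function of $\Phi(t)$, through an operator that is piecewise constant in time. So the closed-loop equation is globally Lipschitz in $L^2(\dom)$. For every sample it has a unique solution, which is adapted, and the control has finite energy.

Let $P(t)$ be the union of the inactive layers $S_j$. The sum of the forcing terms telescopes:
\begin{equation}\label{eq:telescope}
\Phi+\chi_{\dom_0}g=\chi_{P(t)}\Phi+\sum_{j\text{ active}}D_j,\qquad D_j:=G_j-\mathcal R_jG_j .
\end{equation}

\textbf{Step 3: The effect of one layer.} Put $V_q=\{x\in\dom:\psi(x)<(q+1)d\}$. Consider the property
\begin{equation}\label{eq:boot}
\norm{\Phi(s)}_{V_q}\le\tfrac12e^{\ell_q(s)}\qquad\text{for every }q\text{ active at time }s .
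\end{equation}
Suppose that it holds at time $s$, and write $\ell_j=\ell_j(s)$. The first active index has level $\ell_*$, so $\norm{\Phi(s)}_{P(s)}\le e^{\ell_*}$. Since $\ell_j=Q\ell_{j-1}$, induction on $j$ gives $\norm{G_j}\le e^{\ell_j}$. Hence
\begin{equation}\label{eq:Dj}
\norm{D_j}\le e^{Q\ell_j},\qquad \norm{e^{t\Delta}D_j}\le e^{-\ell_j}\quad\text{for }t\ge d^2/\ell_j .
\end{equation}
If $j>q+R$, the support of $D_j$ is at distance at least $Rd$ from $V_q$. For $t\le d^2/\ell_j$, estimate (A6) then gives $\norm{e^{t\Delta}D_j}_{V_q}\le e^{(Q-R^2/4)\ell_j}\le e^{-\ell_j}$. Together with \eqref{eq:Dj}, this yields
\begin{equation}\label{eq:far}
\norm{e^{t\Delta}D_j}_{V_q}\le e^{-\ell_j}\qquad\text{for all }t\ge0,\text{ if }j>q+R .
\end{equation}

\textbf{Step 4: Bootstrap.} Suppose that \eqref{eq:boot} holds for all $s<t$, where $t\le\tau$. Let $q$ be active at time $t$. Insert \eqref{eq:telescope} in Duhamel's formula. By \eqref{eq:Dj} and \eqref{eq:far}, the contribution of $D_j(s)$ on $V_q$ is at most $e^{-\ell_j(s)}$, unless $s>t-d^2$ and $j\le q+R$. For these remaining terms, $Q\ell_j(s)\le Q^{R+2}\ell_q(t)$.

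The levels form a geometric sequence. So $\sum_je^{-\ell_j(s)}\le1$, and the sum of the numbers $e^{Q\ell_j(s)}$ over the remaining terms is at most twice its largest term. We obtain
\[
\norm{w(t)}_{V_q}\le t(e^{\ell_*}+1)+2d^2\exp\big(Q^{R+2}\ell_q(t)\big)\le4\exp\big(Q^{R+2}\ell_q(t)\big).
\]
By \eqref{eq:sub} and the definition of $p_0$,
\[
\norm{\Phi(t)}_{V_q}\le C_1\big(1+4e^{\ell_q(t)/2}\big)+\chi_{\{t<d^2\}}\big(Md^{-2}+C_1M^{p_0}\big).
\]
If $q<0$, then $V_q$ is empty. If $q\ge0$ and $t<d^2$, then $\ell_q(t)\ge\ell_*Q^{i_0}$. The choices of $\ell_*$ and $i_0$ therefore give $\norm{\Phi(t)}_{V_q}\le\frac14e^{\ell_q(t)}$ in all cases.

Only finitely many $q$ matter in \eqref{eq:boot}, and $\Phi$ and the levels are right-continuous in time. So \eqref{eq:boot} persists a little beyond $t$. It follows that it holds on all of $[0,\tau]$.

\textbf{Step 5: Conclusion.} On $[\tau-d^2,\tau)$ all active layers are empty. Duhamel's formula and \eqref{eq:Dj} give
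\[
\norm{y(\tau)}\le e\norm{w(\tau)}\le e(e^{\ell_*}+1)\tau .
\]
The number $\ell_*$ does not depend on $d$. It remains to take $d$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:growth}(a)]
Let $T_j=T(1-2^{-j})$. Suppose that zero has not been reached at time $T_j$. Let $\delta_j$ be given by Theorem \ref{th:small}(a) for the time $(T_{j+1}-T_j)/2$ and $\varepsilon=1/4$.

Starting at $T_j$, apply Proposition \ref{prop:approx} with
\[
M=1+\lfloor\norm{y(T_j)}\rfloor,\qquad \varepsilon=\min\{1/4,\ \delta_j,\ (T_{j+1}-T_j)/2\}.
\]
If the resulting state has norm at most $\delta_j$, continue with the control of Theorem \ref{th:small}(a). Otherwise use no control until $T_{j+1}$. Both constructions are measurable in the starting state and use only the later increments of $W$. As $M$ takes countably many values, they can be concatenated.

Conditionally on $\fil_{T_j}$, we get $y(T_{j+1})=0$ with probability at least $1/2$. Almost surely, one of these attempts succeeds. From then on we take $h=0$. Thus $y(T)=0$ almost surely, and the control has finite energy almost surely, because only finitely many attempts are made.
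\end{proof}

\section{Remarks on the remaining cases}

Let $p_*$ be the supremum of the exponents $p\le1$ such that \eqref{eq:main} is almost surely null-controllable in every time for all smooth Lipschitz $f$ with $f(0)=0$ and $|f(s)|\le C(1+|s|^p)$. Theorem \ref{th:growth} shows that $0<p_*<1$. Our constants are far from optimal, and we do not know the value of $p_*$. We also do not know whether the controls in Theorem \ref{th:growth}(a) can be chosen with finite expected energy.

The positive results need no sign condition. The negative ones need $k$ to have one sign near $0$ or near infinity, because this is what makes Step 3 of Lemma \ref{lem:anti} work. They say nothing about odd nonlinearities, for which $k$ is odd.

\appendix

\section{Classical estimates}\label{app}

\paragraph{(A1) Feynman--Kac formula.} Let $w$ be a bounded solution of $\partial_tw=\Delta w+qw+S$ in a cylinder over a ball, with $|q|\le L$. Then $w$ is represented in terms of $S$ and of its initial and boundary values by the Brownian motion with generator $\Delta$, stopped on the boundary. Over a time $s$, the weights in this representation lie in $[e^{-Ls},e^{Ls}]$. This Brownian motion moves a distance $\varrho$ within time $s$ with probability at most $2n\exp(-\varrho^2/(4ns))$.

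\paragraph{(A2) Gaussian lower bound.} The Dirichlet heat kernel of $B(x_0,r)$ is at least $cs^{-n/2}\exp(-C|x-x'|^2/s)$ for $x,x'\in B(x_0,r/2)$ and $0<s\le r^2$. The constants depend only on $n$. This follows from \cite{Aro68} by scaling.

\paragraph{(A3) Local regularity.} Weak solutions of the heat equation with a bounded potential and a bounded source are locally H\"older continuous. This holds up to the initial time wherever the datum is Lipschitz. Quantitatively, let $|w|\le1$ and $|\partial_tw-\Delta w|\le1$ on $[s_0,s_1]\times B(0,1)$, with $-1\le s_0\le0\le s_1\le1$. Suppose that either $s_0=-1$ or $|\nabla w(s_0)|\le1$. Then $w$ is H\"older continuous on $[0,s_1]\times B(0,1/2)$, with exponent and constant depending only on $n$. See \cite[Chapter III, Sections 8 and 10]{LSU68}.

\paragraph{(A4) Deterministic null-controllability.} There is $K=K(\dom,\dom_0,L)$ with the following property. For $\tau\in(0,1]$ and $u_0\in L^\infty(\dom)$, there is a control $g$ such that the Dirichlet solution of
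\[
\partial_tu=\Delta u+f(u)+\chi_{\dom_0}g,\qquad u(0)=u_0,
\]
satisfies $u(\tau)=0$ and $\norm g_\infty+\norm u_\infty\le e^{K/\tau}\norm{u_0}_\infty$.

For linear equations with a potential bounded by $L$, this is \cite[Theorem 3.1]{FCZ00}, with a constant that is uniform in the potential. The Kakutani argument of that paper preserves the bound, and gives the claim when $f(s)/s$ is continuous. The general case follows by compactness, after approximating $f$ uniformly by such functions with $|f(s)|\le L|s|$.

\paragraph{(A5) Propagation of smallness.} Given $K_1\ge1$, there are $C,K_2,d_0>0$ and $\vartheta\in(0,1)$, depending only on $\dom$ and $K_1$, with the following property. Let $d\le d_0$, $x\in\dom$, $B(x',d/2)\subset\dom$ and $|x'-x|\le K_1d$. Let $U$ be smooth on $\overline\dom\times\R$, harmonic, and zero on $\Gamma\times\R$ and on $\dom\times\{0\}$. Then $u=\partial_sU(\cdot,0)$ satisfies
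\[
\norm u_{L^2(\dom\cap B(x,d))}\le C\norm u_{L^2(B(x',d/2))}^\vartheta\Big(d^{-3/2}\norm U_{L^2((\dom\cap B(x,K_2d))\times(-K_2d,K_2d))}\Big)^{1-\vartheta}.
\]

Indeed, if $x$ is within a fixed multiple of $d$ from $\Gamma$, pass to boundary normal coordinates and reflect $U$ oddly across the boundary. After a dilation by $1/d$, we have in all cases a solution of an elliptic equation in divergence form in a full cylinder of fixed size. The ellipticity and Lipschitz constants of its coefficients are bounded independently of $x$ and $d$.

The H\"older stability of the Cauchy problem \cite[Theorem 1.7]{ARRV09} gives the interpolation bound for $U$ on a ball contained in $\{s>0\}$. The three-spheres inequality \cite[Theorem 1.10]{ARRV09} propagates it to compact subsets of the cylinder. The constants in both results depend only on the above bounds and on the geometry. The interior gradient estimate then bounds $u$.

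\paragraph{(A6) Davies--Gaffney estimate.} For measurable $X,X'\subset\dom$ and $t>0$, the operator $\chi_Xe^{t\Delta}\chi_{X'}$ has norm at most $\exp(-\operatorname{dist}(X,X')^2/(4t))$ on $L^2(\dom)$; see \cite{Dav92}.

\end{document}
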